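# Points on Short Computable Curves

Claude

*Autonomous unpublished manuscript*

Gu, Lutz, and Mayordomo proved a computable version of the analyst's traveling salesman theorem. It identifies the subsets of $\mathbb R^n$ that lie on computable curves of finite length, and its length estimate loses a factor depending on $n$.

We prove a version that holds in every complete computable length space, hence in every computable Banach space, and that loses no factor at all. A set lies on a computable curve of finite length if and only if some computable compact superset of it lies on a curve of finite length. In that case, computable curves through the set come arbitrarily close in length to the shortest curves through it. We also characterize these sets, and the points on such curves, by time-bounded Kolmogorov complexity. Finally, if one algorithm must serve for all sets, then the best approximation ratio valid in all these spaces is exactly 2.

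## 1 Introduction

How much longer does a journey become when an algorithm has to do the steering? We show that the extra length can be made as small as we please, provided that an algorithm can make the journey in finite length at all. We also determine when it can.

Throughout, $(X,d)$ is a complete computable metric space with more than one point. We assume that $X$ is a *length space*, meaning that $d(x,y)$ is the infimum of the lengths of curves from $x$ to $y$. Examples are $\mathbb R^n$, $\ell^1$, $\ell^2$, and $C[0,1]$. A *tour* of $K\subseteq X$ is a continuous $f:[0,1]\to X$ whose range contains $K$. Its length counts retracing, and it is *rectifiable* if its length is finite. We write
$$L(K)=\inf\{\operatorname{length}(f)\mid f\text{ is a tour of }K\},$$
with no computability requirement on $f$. We write $\mathrm{RCC}(X)$ for the set of points that lie on rectifiable computable curves.

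We first recall the Euclidean theory. For a dyadic cube $Q\subseteq\mathbb R^n$ of side $\ell(Q)$, let $3Q$ be the concentric cube of side $3\ell(Q)$. Let $r_E(Q)$ be the least radius of an infinite cylinder containing $E\cap3Q$. Jones [12] and Okikiolu [15] proved that a bounded set $E$ has $L(E)<\infty$ exactly when
$$\beta^2(E)=\sum_Q r_E(Q)^2/\ell(Q)<\infty .$$
Gu, Lutz, and Mayordomo [9] introduced *Jones constrictions*. Such a constriction $\gamma$ gives each $Q$ a closed rational cylinder $\gamma(Q)$, of radius $\rho(Q)$, with $\beta^2(\gamma)=\sum_Q\rho(Q)^2/\ell(Q)<\infty$. (They also impose a normalization that we do not need.) The set $\kappa(\gamma)$ consists of the points that lie in $\gamma(Q)$ whenever they are interior to $3Q$.

**Theorem 1.1** (Gu, Lutz, and Mayordomo [9]). *A bounded set $K\subseteq\mathbb R^n$ has a rectifiable computable tour exactly when $K\subseteq\kappa(\gamma)$ for some computable Jones constriction $\gamma$.*

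Later work, surveyed in [13], found curves that every computable parametrization must retrace [10] and separated classes of computable curves by the points they cover [14, 17]. The classical theorem was extended to Hilbert space by Schul [16] (see [3] for corrections). Necessary conditions and sufficient conditions in Banach and metric spaces appear in [3, 7, 11]. We know of no earlier extension of Theorem 1.1 beyond $\mathbb R^n$, and of no sharp length estimate for it even in the plane.

One of our conditions uses the monotone complexity of Levin and Schnorr (see [8]), adapted to $X$. We call the members of the distinguished dense sequence of $X$ *rational points*.

**Definition.** A *monotone machine* is a computably enumerable (c.e.) set of triples $(p,q,m)$, with $p\in\{0,1\}^*$, $q$ a rational point, and $m\in\mathbb N$, such that
$$d(q,q')<2^{-m}+2^{-m'}$$
whenever $(p,q,m)$ and $(p',q',m')$ belong to it and $p$ is a prefix of $p'$.

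Fix a universal monotone machine $U$ (see section 2) and an enumeration of it.

**Definition.** For $t:\mathbb N\to\mathbb N$, the *$t$-time-bounded complexity* $\mathrm{Km}^t_m(x)$ of $x\in X$ at precision $m$ is the least $|p|$ such that some $(p,q,m)$ with $d(x,q)\le2^{-m}$ enters $U$ within $t(m)$ steps. For $c\in\mathbb N$, let
$$S_{t,c}=\{x\in X\mid \mathrm{Km}^t_m(x)\le m+c\text{ for all }m\}.$$

Here is our main result.

**Theorem 1.2.** *For every nonempty $K\subseteq X$, the following are equivalent.*

1. *$K$ has a rectifiable computable tour.*
2. *$K$ is contained in a computable compact set $E$ with $L(E)<\infty$.*
3. *For some computable $t$ and some $c$, $K$ is contained in a connected subset of $S_{t,c}$ that has more than one point.*
4. *$L(K)<\infty$, and for every $\epsilon>0$, $K$ has a computable tour of length less than $L(K)+\epsilon$.*

Thus the infimum length of the computable tours of an arbitrary set $K$ is either $L(K)$ or $\infty$. The connected set in condition 3 need not be effective in any sense. That condition describes the points on computable curves without reference to curves or flatness.

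**Corollary 1.3.** *$\mathrm{RCC}(X)$ is the union, over all computable $t$ and all $c$, of those connected components of $S_{t,c}$ that have more than one point.*

Condition 2 turns any classical traveling salesman theorem for $X$ into a computable one. In section 4 we recover the hard direction of Theorem 1.1 in this way. For another instance, let $E\subseteq\ell^2$ be bounded, choose nested maximal $2^{-k}$-separated sets $Y_k\subseteq E$ for $k\in\mathbb Z$, and put
$$\mathcal S(E)=\operatorname{diam}E+\sum_{k}\sum_{y\in Y_k}2^k\,r_E(y,k)^2,$$
where $r_E(y,k)$ is the infimum radius of a cylinder containing $E\cap B(y,240\cdot2^{-k})$. Schul's theorem [16, 3] says that $\mathcal S(E)$ and $L(E)$ are comparable, with absolute constants. This gives the following.

**Corollary 1.4.** *A nonempty set $K\subseteq\ell^2$ has a rectifiable computable tour if and only if it lies in a computable compact set $E$ with $\mathcal S(E)<\infty$. The infimum length of its computable tours is then comparable to $\mathcal S(K)$, with absolute constants.*

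The program for the tour in condition 4 contains finitely many hints about $K$. Our second theorem gives the price of doing without hints. Names of sets and curves are defined in section 2.

**Theorem 1.5.**

1. *There is an algorithm that, given a rational $\epsilon>0$ and a name of a compact set $E\subseteq X$ with $L(E)<\infty$, produces a name of a tour of $E$ of length at most $(2+\epsilon)L(E)+\epsilon$.*
2. *In $\mathbb R^2$ with the norm $|x|+|y|$, no such algorithm achieves a bound $\alpha L(E)+C$ with constants $\alpha<2$ and $C$. With the Euclidean norm, none achieves $\alpha<\sqrt2$.*

We do not know where in $[\sqrt2,2]$ the best ratio for the Euclidean norm lies.

The main difficulty is that an algorithm must fix the coarse shape of its curve while an unknown amount of length is still hidden at finer scales. We cut the set into small pieces along spheres on which such length cannot accumulate, and we give each piece one entrance and one exit. The cost assigned to a piece is nearly additive under this operation, although the algorithm never learns its value.

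Several ingredients are borrowed. We use Kruskal's algorithm and the expression of spanning tree weight by component counts (as in [6]). We use the tree doubling behind Ważewski's parametrization theorem (see [1]), the division of trees into clusters with two boundary vertices [2], and Schnorr's method for computing a point outside an open set of computable measure (see [8]). Subtracting the chord from the length is also central to Bishop's refinement of Jones's theorem [4].

## 2 Curves, Compact Sets, and Computability

Distances between rational points are uniformly computable. We use three kinds of names.

- A name of a point $x$ is a sequence of rational points $q_m$ with $d(q_m,x)<2^{-m}$.
- A name of a nonempty compact set $E$ is a sequence of finite sets $W_m$ of rational points with Hausdorff distance $d_H(W_m,E)<2^{-m}$.
- A name of a curve $f$ gives, for each $m$, a division of $[0,1]$ into finitely many closed rational intervals $I$, and rational points $q_I$ with $f(I)\subseteq B(q_I,2^{-m})$.

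An object is *computable* if it has a computable name. For curves in $\mathbb R^n$ this is the notion used in [9]. An *algorithm* is an oracle machine that transforms names into names. Its output may depend on the names it is given.

Strict inequalities between named reals can be confirmed in finite time. In particular, given a named real $x$ and rationals $u<v$, we can always confirm one of $x>u$ and $x<v$. We use such approximate comparisons freely.

An *$r$-net* of $E$ is a finite subset of $E$ at distance less than $r$ from every point of $E$. Nets can be computed from a name of $E$. Indeed, each point of $W_m$ is within $2^{1-m}$ of a point of $W_{m+1}$, and by completeness a sequence of such steps converges effectively to a point of $E$.

To obtain $U$, enumerate the $e$th c.e. set of triples, admitting each triple only after confirming the required inequalities with its predecessors. Prefix its strings with $0^e1$, and take the union over $e$. Then $U$ is a monotone machine that contains a prefixed copy of every monotone machine.

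We now define the quantity that replaces beta numbers. An *$r$-chain* is a finite sequence whose consecutive points are less than $r$ apart. For nonempty compact $E$, let $N_r(E)$ be the number of classes of points of $E$ that are joined by $r$-chains in $E$. This number is finite, and $E$ is *$r$-connected* if it is 1. With $\mathcal H^1$ denoting one-dimensional Hausdorff measure, put
$$\operatorname{gap}(E)=\int_0^\infty(N_r(E)-1)\,dr,\qquad w(E)=\mathcal H^1(E)+\operatorname{gap}(E).$$
For example, $w(\{x,y\})=d(x,y)$. If $E$ is a *continuum*, meaning compact and connected, then $w(E)=\mathcal H^1(E)$.

**Lemma 2.1.** *Let $E$ and $E'$ be nonempty and compact.*

1. *$w(E\cup E')\le w(E)+w(E')+d(E,E')$.*
2. *If the range $F$ of a rectifiable curve $f$ meets every connected component of $E$, then $w(E)\le\operatorname{length}(f)+\mathcal H^1(E\setminus F)$. In particular, $w(E)\le L(E)$.*
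3. *If $E$ is a Hausdorff limit of finite sets $F_k$ that have spanning trees of total length at most $M$, then $w(E)<\infty$.*

*Proof.* 1. We have $N_r(E\cup E')\le N_r(E)+N_r(E')$, with strict inequality when $r>d(E,E')$. Now integrate.

2. Parametrize $f$ by arclength on $[0,\ell]$, and let $T=f^{-1}(E)$. Then $\mathcal H^1(E\cap F)\le|T|$. The curve visits all $N_r(E)$ classes, which are compact and at least $r$ apart. Its first visit to each class after the first one ends a complementary interval of $T$ of length at least $r$. So there are at least $N_r(E)-1$ such intervals. Integrating over $r$ gives $\operatorname{gap}(E)\le\ell-|T|$.

3. The tree for $F_k$ has at least $N_r(F_k)-1$ edges of length at least $r$, so $\operatorname{gap}(F_k)\le M$. If $d_H(F_k,E)<r/4$, then $N_r(E)\le N_{r/2}(F_k)$. Fatou's lemma gives $\operatorname{gap}(E)\le2M$. If $n$ points of $E$ are pairwise at least $r$ apart, a walk around the tree for such an $F_k$ shows that $(n-1)r/2\le2M$. So $1+4M/r$ balls of radius $r$ suffice to cover $E$, and $\mathcal H^1(E)\le8M$. $\square$

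## 3 The Limits of the Theorem

Known examples rule out three strengthenings of Theorem 1.2.

**Example 3.1.**

(a) *The $\epsilon$ in condition 4 is needed.* In [10] there is a simple plane curve $\Gamma$ that has a rectifiable computable parametrization, but whose computable parametrizations all retrace an arc of positive length. Here $L(\Gamma)=\mathcal H^1(\Gamma)$. A computable tour either leaves $\Gamma$ or retraces part of it, so it is strictly longer.

(b) *Some hypothesis on $X$ is needed.* Zheng and Rettinger [17] give a rectifiable plane arc that is a computable compact set but is not the range of a computable curve. Let $X$ be this arc with the Euclidean metric. Then $K=X$ satisfies condition 2 and fails condition 1.

(c) *Connectedness in condition 3 is needed.* The four-corner Cantor set of [9, Example 3.1] lies in some $S_{t,c}$ with $t$ computable, since two program bits give two more bits of precision. It lies on no rectifiable curve.

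Each $\kappa(\gamma)$ in Theorem 1.1 is a $\Pi^0_1$ set, so one might hope to allow $\Pi^0_1$ sets $E$ in condition 2. This fails even when $K$ is a single point.

**Theorem 3.2.** *There is a compact $\Pi^0_1$ set $P\subseteq\mathbb R^2$ with $L(P)<\infty$ and $P\not\subseteq\mathrm{RCC}(\mathbb R^2)$.*

*Proof.* We use a finite injury argument. The set $P$ is the intersection of a computable decreasing sequence of finite unions of closed rational squares. List all pairs $(\varphi_e,b_e)$, where $b_e\in\mathbb N$ and $\varphi_e$ is a partial computable function that may be a name of a curve $g_e$. Start strategy 0 on the unit square.

When strategy $e$ is started on a square $Q$, it chooses $n\ge3$ and a rational $n\times n$ grid of spacing $r=2^{-e}/n^2$ whose $r$-neighborhood lies in $Q$. It keeps from $Q$ only the squares of side $r/10$ centered at the grid points. At the next stage it starts strategy $e+1$ on one of them. The others are *spare*, and are shrunk by half about their centers at every stage.

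Meanwhile it waits for $\varphi_e$ to supply an approximation with error below $r/100$. From this it can either

- (i) find a spare square that $g_e$ misses, or
- (ii) certify that $g_e$ comes within $r/4$ of every spare center.

It then cancels all later strategies and keeps from $Q$ only one spare square $Q'$, namely the missed one in case (i). In case (i) it retires and starts strategy $e+1$ on $Q'$. In case (ii) it restarts on $Q'$. However, after more than $2^{e+3}b_e$ occurrences of (ii) without being cancelled, it retires as in case (i).

In case (ii), the range of $g_e$ has measure at least $r/4$ in each of $n^2-2$ disjoint open disks of radius $r/2$ in $Q\setminus Q'$. The total is at least $2^{-e-3}$. So the bound on (ii) is never exceeded if $\operatorname{length}(g_e)\le b_e$.

By induction, each strategy $e$ has a last starting square $Q_e$. These squares are nested, have side at most $2^{-e}$, and shrink to a point $x$. If $\varphi_e$ names a curve of length at most $b_e$, then strategy $e$ ends in case (i), so that curve misses $x$. Hence $x\notin\mathrm{RCC}(\mathbb R^2)$.

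The set $P$ consists of $x$ and the spare centers of the strategies that wait forever. Those of strategy $e$ lie on a loop of length $O(2^{-e})$ based at $x$. Hence $L(P)<\infty$. $\square$

## 4 The Sharp Computable Analyst's Traveling Salesman Theorem

We deduce Theorem 1.2 from the following result, which is proved in sections A.1–A.3.

**Theorem 4.1.** *There is an algorithm that, given a compact set $E$ with $w(E)<\infty$, points $a,b\in E$, and a rational $\epsilon>0$, produces a tour of $E$ from $a$ to $b$ of length at most*
$$(1+\epsilon)\bigl(2w(E)-d(a,b)\bigr)+\epsilon .$$

Since $w(E)\le L(E)$, this gives part 1 of Theorem 1.5 and the implication $2\Rightarrow1$. The implication $4\Rightarrow1$ is trivial. It remains to prove $1\Rightarrow4$, $1\Rightarrow3$, and $3\Rightarrow2$.

The bound in Theorem 4.1 is nearly optimal when $w(E)$ is close to $d(a,b)$. To prove $1\Rightarrow4$, we apply it along the nearly straight parts of a nearly shortest tour.

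*Proof of $1\Rightarrow4$.* Let $g$ be a rectifiable computable tour of $K$. Passing to the closure, we may assume that $K$ is compact. Let $\epsilon>0$. Let $f:[0,\ell]\to X$ be an arbitrary tour of $K$, parametrized by arclength, with $\ell<L(K)+\epsilon$. Write $F$ for its range.

For $I=[s,s']$ put $c(I)=d(f(s),f(s'))$, and call $I$ *straight* if $0<|I|\le(1+\epsilon)c(I)$. The metric speed of $f$ is 1 almost everywhere [5, §2.7]. So almost every $s$ is *good*, in the sense that it lies in arbitrarily short straight intervals.

We apply Vitali's argument. Choose straight intervals $I_1,I_2,\dots$ with disjoint images $F_i=f(I_i)$, taking each $\operatorname{diam}F_i$ larger than half the supremum available. If the process stops, the $F_i$ cover the images of all good times. Otherwise $\sum\operatorname{diam}F_i\le\ell$. Suppose that $s$ is good and $f(s)$ is uncovered. For any $k$, the point $f(s)$ lies in the image of a straight interval that avoids $F_1,\dots,F_k$. This image meets a first $F_i$, and its diameter is less than $2\operatorname{diam}F_i$. So for every $k$, all such points are covered by sets of diameter at most $5\operatorname{diam}F_i$, $i>k$. They therefore form an $\mathcal H^1$-null set. In either case we can fix $k$ with
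$$\mathcal H^1\bigl(F\setminus(F_1\cup\dots\cup F_k)\bigr)<\epsilon .$$

Choose $\delta>0$ so that $F_1,\dots,F_k$ are more than $2\delta$ apart, and so that the points $x$ in the range of $g$ with $0<d(x,K)\le\delta$ have measure less than $\epsilon$. Cut $g$ at rational times into finitely many curves with ranges of diameter less than $\delta$, and retain the ranges that meet $K$. These are computable continua that cover $K$. Their union has measure less than $2\epsilon$ outside $F_1\cup\dots\cup F_k$.

For $i\le k$, let $E_i$ be the union of the retained ranges that meet $F_i$. These sets are pairwise disjoint, and $E_i$ misses $F_j$ for $j\ne i$. Let $E_{k+1},\dots,E_N$ be the components of the union of the other retained ranges. Each of them contains a point $f(s_i)$ with $s_i\notin I_1\cup\dots\cup I_k$. For $k<i\le N$, redefine $I_i=\{s_i\}$ and $F_i=\{f(s_i)\}$.

Now $I_1,\dots,I_N$ are disjoint, every component of $E_i$ meets $F_i$, and
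$$\sum_{i\le N}\mathcal H^1(E_i\setminus F_i)<4\epsilon,\qquad \sum_{i\le N}\bigl(|I_i|-c(I_i)\bigr)\le\epsilon\ell .$$

Let $\zeta=\epsilon/N$. Choose rational points $a_i,b_i$ at distance less than $\zeta$ from the initial and final points of $f|_{I_i}$. Extend $f|_{I_i}$ to run from $a_i$ to $b_i$. Lemma 2.1(2) then gives
$$w(E_i\cup\{a_i,b_i\})\le|I_i|+2\zeta+\mathcal H^1(E_i\setminus F_i).$$
The set $E_i\cup\{a_i,b_i\}$ is computable and compact, and $d(a_i,b_i)\ge c(I_i)-2\zeta$. By Theorem 4.1, it has a computable tour from $a_i$ to $b_i$ of length at most
$$|I_i|+\bigl(|I_i|-c(I_i)\bigr)+2\mathcal H^1(E_i\setminus F_i)+7\zeta .$$

Arrange these tours in the order of the intervals $I_i$. By Lemma A.1, consecutive tours can be joined by computable curves whose lengths exceed the time between the corresponding intervals by at most $3\zeta$. The result is a computable tour of $K$ of length at most $\ell+\epsilon\ell+18\epsilon$. Since $\epsilon$ was arbitrary, condition 4 follows. $\square$

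*Proof of $1\Rightarrow3$.* Let $g$ be a rectifiable computable tour of $K$. By Lemma A.1 we may extend it to be nonconstant. We show that its range lies in some $S_{t,c}$ with $t$ computable.

Fix a rational $\lambda\in(0,1/4]$ with $2\lambda<\operatorname{length}(g)$. We compute successively finer divisions $\mathcal I_m$ of $[0,1]$ into rational intervals such that
$$\operatorname{length}(g|_I)>\lambda2^{-m},\qquad\operatorname{diam}g(I)<2\lambda2^{-m}\qquad(I\in\mathcal I_m),$$
and each interval of $\mathcal I_m$ has at least two children in $\mathcal I_{m+1}$. Such divisions exist. Indeed, a curve of length greater than $2\mu$ can be cut into two or more parts of equal length in $(\mu,3\mu/2]$, and the cuts can be moved slightly to rational times. Both conditions are c.e., so a search finds the divisions.

The first condition gives $|\mathcal I_m|\le2^{m+c}$ for a constant $c$. Assign distinct strings $p_I$ of length $m+c$ to the intervals of $\mathcal I_m$, as follows. Two children of each $J\in\mathcal I_{m-1}$ receive $p_J0$ and $p_J1$. All other intervals receive unused strings. Every extension of $p_J$ is then assigned to a subinterval of $J$.

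Compute a rational point $q_I$ at distance less than $2^{-m-1}$ from $g(\min I)$. Every point of $g(I)$ is less than $2^{-m}$ from $q_I$. Hence the triples $(p_I,q_I,m)$ form a monotone machine. Let $t(m)$ be the number of steps until the copies of its finitely many triples of precision $m$ have entered $U$. Then $t$ is computable, and the range of $g$ lies in $S_{t,c'}$ for some $c'$. $\square$

For the converse we must turn an outer description of a connected set into a computable set. We keep the approximating points that turn out to be dead ends, and Kraft's inequality pays for them.

*Proof of $3\Rightarrow2$.* Let $K\subseteq C\subseteq S_{t,c}$, where $C$ is connected and has more than one point. Fix a rational $\Delta$ with $0<6\Delta\le\operatorname{diam}C$, and put $r_m=3\cdot2^{-m}$.

A string $p$ of length $m+c$ has *level* $m$. It is *active* if some $(p',q,m)$, with $p'$ a prefix of $p$, enters $U$ within $t(m)$ steps. Let $q_p$ be the first such $q$. Distances involving active strings refer to the points $q_p$. By monotonicity:

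- (a) If $p$ has level $m$ and $p'$ extends $p$, and both are active, then $d(p,p')<r_m$.
- (b) Each $x\in C$ is less than $r_m$ from some active string of level $m$.

For each $m$, fix a uniformly decidable symmetric relation "$m$-near" on rational points that holds at distance at most $2r_m$ and fails at distance at least $3r_m$.

We define sets $A_m$ recursively. The *candidates* of level $m$ are the active strings of level $m$ that are $(m-1)$-near some member of $A_{m-1}$. At level 0, all active strings are candidates. Form the $m$-nearness graph on the candidates. Let $A_m$ be the union of its components that have at least $\Delta2^m$ vertices.

We claim that $A_m$ contains every active string of level $m$ that is less than $r_m$ from $C$. By (b) and induction, these strings are candidates. The open balls of radius $r_m$ about them meet and cover the connected set $C$. So the strings form a connected subgraph with at least $\operatorname{diam}C/(2r_m)\ge\Delta2^m$ vertices. This proves the claim.

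Compute $G_m\subseteq A_m$ that contains every $p\in A_m$ with $d(p,A_{m+1})\ge5r_m$ and no $p$ with $d(p,A_{m+1})\le4r_m$. For $j>m$, every member of $A_j$ is within $3r_{m+1}+3r_{m+2}+\dots=3r_m$ of $A_{m+1}$. By (a), it cannot extend a member of $G_m$. Therefore
$$D_k=A_k\cup G_0\cup\dots\cup G_{k-1}$$
is prefix-free, and Kraft's inequality gives
$$\sum_{p\in D_k}2^{-\operatorname{level}(p)}\le2^c.\tag{4.1}$$
Also $d_H(D_k,D_{k+1})\le5r_k$. So the corresponding point sets converge to a computable compact set $E$. By (b) and the claim, $C\subseteq E$.

We now build a forest on $D_k$. Consider each component $Y$ of each $A_m$ with $m\le k$.

- If $Y\subseteq D_k$, choose a root in $Y$, and let every other vertex point to the next vertex on a shortest graph path to the root.
- Otherwise $m<k$. Let each vertex of $Y\cap G_m$ point to the next vertex on a shortest graph path to $Y\setminus G_m$. If that next vertex is outside $G_m$, then successive steps shorter than $5r_m,5r_{m+1},\dots$ lead from it to a member of $D_k$ of higher level. Redirect the pointer to that member.

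Each pointer raises the level or lowers a graph distance, so there are no cycles. A pointer from level $m$ has length at most $13r_m$. By (4.1), the forest has length at most $39\cdot2^c$. Each component $Y$ with a root contributes at least $\Delta$ to (4.1), so there are at most $2^c/\Delta$ roots.

All the sets $D_k$ lie in one bounded set. Joining the roots therefore gives spanning trees whose lengths are bounded independently of $k$. Lemma 2.1(3) gives $w(E)<\infty$, and Theorem 4.1 gives $L(E)<\infty$. $\square$

This proves Theorem 1.2. We finish the section by recovering the "if" direction of Theorem 1.1, now with optimal length.

**Corollary 4.2.** *If $\gamma$ is a computable Jones constriction and $K\subseteq\kappa(\gamma)$ is bounded and nonempty, then $K$ satisfies all four conditions of Theorem 1.2.*

*Proof.* Let $T_0$ be a closed rational cube containing $K$. Let $T_m$ consist of the points of $T_0$ that obey the constraints of $\gamma$ for all cubes of side $2^{-j}$ with $0\le j<m$. These sets are compact and semialgebraic over $\mathbb Q$, so Tarski's decision procedure computes nets of them. It also lets us greedily choose a maximal $4n2^{-m}$-separated subset $G_m$ of
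$$\{x\in T_m\mid d(x,T_{m+1})\ge4n2^{-m}\},$$
with algebraic coordinates. The sets $E_m=T_m\cup G_0\cup\dots\cup G_{m-1}$ decrease, and $d_H(E_m,E_{m+1})\le4n2^{-m}$. So $E=\bigcap E_m$ is a computable compact set containing $K$.

Let $Q$ have side $2^{-k}$ with $k\ge1$, and let $Q'$ be its parent. For $j<k$, a point of $G_j$ is more than $\operatorname{diam}3Q$ from every other point of $E_k$. Since $3Q$ lies in the interior of $3Q'$, the set $E\cap3Q$ is either a single point or a subset of $T_k\cap3Q\subseteq\gamma(Q')$. These cubes therefore contribute at most $2^{n+1}\beta^2(\gamma)$ to $\beta^2(E)$. Larger cubes contribute a finite amount, because $E$ is bounded. Jones's theorem gives $L(E)<\infty$, which is condition 2. $\square$

## A Technical Appendix

Sets and points are given and produced by names, and numerical parameters are positive rationals. We write $E^R$ for the closed $R$-neighborhood of $E$.

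### A.1 Three Subroutines

**Lemma A.1.** *Given $x,y$ and $r>d(x,y)$, we can compute a curve from $x$ to $y$ of length at most $r$.*

*Proof.* Since $X$ is a length space, some rational point is less than $r/2$ from both $x$ and $y$. Find one by search, make it the value at $1/2$, and repeat on both halves. This defines an $r$-Lipschitz map on the dyadic rationals, which extends by completeness. $\square$

**Lemma A.2.** *Given a compact set $A$ and $r'<r$, we can compute a partition of $A$ into finitely many nonempty compact $r$-connected sets that are more than $r'$ apart.*

*Proof.* Let $\zeta=(r-r')/4$, and take a $\zeta$-net of $A$. Form a graph on the net that includes all pairs at distance at most $r'+2\zeta$ and only pairs at distance less than $r$. For each component $Y$ of this graph, take $A\cap Y^\zeta$. These sets have the stated properties. We can find the set containing a named point of $A$ by searching for a net point less than $\zeta$ away. Sorting finer nets of $A$ in this way gives names of the sets. $\square$

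**Lemma A.3.** *Given a compact set $E$, $R>\operatorname{diam}E$, and $\theta$, we can compute a continuum $\Gamma$ with $E\subseteq\Gamma\subseteq E^R$ and $\mathcal H^1(\Gamma)\le(1+\theta)w(E)$.*

*Proof.* Choose $\lambda>1$ with $\lambda^2\le1+\theta$, and let $r_k=R\lambda^{-k}$. Use Lemma A.2 to get a partition $\mathcal P_k$ of $E$ into $n_k$ sets that are $r_k$-connected and more than $r_{k+1}$ apart. Take $\mathcal P_0=\{E\}$. Then $\mathcal P_{k+1}$ refines $\mathcal P_k$.

At stage $k$, consider each member of $\mathcal P_k$. Search for a spanning tree on the members of $\mathcal P_{k+1}$ inside it, with each edge witnessed by two points less than $r_k$ apart. Join the witnesses by Lemma A.1. In all, stage $k$ adds $n_{k+1}-n_k$ curves of length at most $r_k$.

Let $\Gamma_k$ be the union of $E$ and the curves added before stage $k$, and let $\Gamma=\bigcup\Gamma_k$. Since $\Gamma\setminus\Gamma_k\subseteq E^{r_k}$, the set $\Gamma$ is compact, lies in $E^R$, and can be computed. Each $\Gamma_k$ is $r_k$-connected, so $\Gamma$ is $r_k$-connected for every $k$. Hence $\Gamma$ is connected.

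We have $n_j\le N_r(E)$ for $r\le r_{j+1}$. So the total length added is at most
$$\sum_{k\ge0}r_k(n_{k+1}-n_k)=\sum_{j\ge1}(r_{j-1}-r_j)(n_j-1)\le\lambda^2\sum_{j\ge1}\int_{r_{j+2}}^{r_{j+1}}(N_r(E)-1)\,dr\le\lambda^2\operatorname{gap}(E).\quad\square$$

Every compact set has a name, and $\operatorname{diam}\Gamma\le\mathcal H^1(\Gamma)$ for every continuum. So Lemma A.3 also shows that
$$\operatorname{diam}E\le w(E).\tag{A.1}$$

### A.2 The Construction

We first cut a set into small pieces with little increase in $w$. The algorithm is given no bound on $w(E)$.

**Lemma A.4.** *Given a compact set $E$ with $w(E)<\infty$, $R>\operatorname{diam}E$, $\delta$, and $\theta$, we can compute nonempty compact sets $P_1,\dots,P_N$ of diameter less than $\delta$ such that their union is a continuum between $E$ and $E^R$, and*
$$\sum_iw(P_i)\le(1+\theta)w(E)+\theta .$$

*Proof.* By Lemma A.3, and after decreasing $\theta$, it suffices to do the following. Given a continuum $\Gamma$ with $H=\mathcal H^1(\Gamma)<\infty$, we write it as a union of such pieces with $\sum w(P_i)\le H+\theta(1+H)$.

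For each $m$, compute a $2^{-m}$-net $V_m$ of $\Gamma$ whose points are more than $2^{-m-1}$ apart, by greedily thinning a finer net. The balls of radius $2^{-m-2}$ about these points are disjoint. If there are at least two of them, each meets the connected set $\Gamma$ in measure at least its radius. Hence
$$|V_m|\le2^{m+2}(1+H).$$

**Step 1: Choosing spheres.** Let $q_1,\dots,q_J$ be a $\delta/8$-net of $\Gamma$. Choose $m_1$ with $40\cdot2^{-m_1/2}<\delta/8$. For each $j$ we compute a real $\rho_j\in[\delta/8,\delta/4]$ such that
$$\bigl|\{v\in V_m: |d(v,q_j)-\rho_j|<4\cdot2^{-m}\}\bigr|\le2^{-m/2}|V_m|\qquad\text{for all }m\ge m_1.\tag{A.2}$$

To do so, approximate $d(v,q_j)$ within $2^{-m}$ by a rational $d_v$, for each $v\in V_m$. Let $B_m$ be the set of reals $\rho$ such that $|d_v-\rho|<5\cdot2^{-m}$ for more than $2^{-m/2}|V_m|$ points $v\in V_m$. This is a finite union of open rational intervals. By Markov's inequality, its measure is at most $10\cdot2^{-m/2}$.

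Thus $B=\bigcup_{m\ge m_1}B_m$ has measure less than $\delta/8$, and we can compute its measure in any rational interval. Starting with $[\delta/8,\delta/4]$, repeatedly pass to a closed half $I$ for which $|B\cap I|<|I|$ is confirmed. The limit point $\rho_j$ lies outside the open set $B$, which gives (A.2).

**Step 2: Covering the cuts.** Put $\phi(x)=\min_j|d(x,q_j)-\rho_j|$, a 1-Lipschitz function, and let $\Sigma=\{x\in\Gamma\mid\phi(x)=0\}$. Compute $Z_m\subseteq V_m$ that contains all $v$ with $\phi(v)\le3\cdot2^{-m}$ and only $v$ with $\phi(v)<4\cdot2^{-m}$. By (A.2),
$$2^{-m}|Z_m|\le4J2^{-m/2}(1+H)\qquad(m\ge m_1).\tag{A.3}$$
Moreover,
$$x\in\Gamma\text{ and }\phi(x)\le2\cdot2^{-m}\quad\Longrightarrow\quad d(x,Z_m)<2^{-m}.\tag{A.4}$$

Search for $m_0\ge m_1$ such that, with $\tau=2^{-m_0}$,
$$64J^2\sqrt\tau<\theta\qquad\text{and}\qquad3\tau|Z_{m_0}|<\delta/2 .$$
The search ends by (A.3). Let
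$$Z_{\le m}=Z_{m_0}\cup\dots\cup Z_m,\qquad Z=\Sigma\cup\bigcup_{m\ge m_0}Z_m .$$
The set $Z$ is compact, since its limit points lie in $\Sigma$. By (A.4), each point of $Z\setminus Z_{\le m}$ is less than $2^{-m}$ from $Z_m$. With (A.3), this gives $\mathcal H^1(Z)=0$.

**Step 3: Forming the pieces.** Let
$$C_j=\{x\in\Gamma\mid d(x,q_j)\le\rho_j\text{ and }d(x,q_i)\ge\rho_i\text{ for all }i<j\},\qquad A_j=C_j\cup Z .$$
The compact sets $C_j$ cover $\Gamma$, have diameter at most $\delta/2$, and overlap only in $\Sigma$. Hence $\sum_j\mathcal H^1(A_j)=H$.

If $v\in V_m\setminus Z_m$, we can decide on which side of each sphere $v$ lies, and all points within $2^{-m}$ of $v$ lie on the same sides. So for $m\ge m_0$ we can compute
$$Z_{\le m}\cup\bigl(C_j\cap(V_m\setminus Z_m)\bigr),$$
and it is a $2^{-m}$-net of $A_j$. We can therefore discard the empty sets $A_j$ and name the others.

Partition each remaining $A_j$ by Lemma A.2, with $r'=\tau/2$ and $r=\tau$. The resulting sets are the pieces. A piece of $A_j$ is $\tau$-connected, and it is covered by $C_j$ and $|Z_{m_0}|$ balls of radius $\tau$. So its diameter is at most $\delta/2+3\tau|Z_{m_0}|<\delta$.

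**Step 4: Bounding the gaps.** If $C_j=\Gamma$, then $A_j$ has one piece, and its gap is 0. Suppose that $C_j\ne\Gamma$, and let $m\ge m_0$.

From any point of $C_j$, follow a $2^{-m}$-chain in $\Gamma$ to a point outside $C_j$. The last point before the first exit has $\phi<2^{-m}$, so (A.4) applies to it. Together with Step 2, this shows that every point of $A_j$ is joined to $Z_{\le m}$ by a $2^{-m}$-chain in $A_j$. Thus $N_r(A_j)\le|Z_{\le m}|$ for $r\ge2^{-m}$.

The pieces $P$ of $A_j$ are $\tau$-connected and more than $\tau/2$ apart. Therefore
$$\sum_P\operatorname{gap}(P)\le\int_0^\tau N_{r/2}(A_j)\,dr\le2\sum_{m>m_0}2^{-m}|Z_{\le m}|\le4\sum_{m\ge m_0}2^{-m}|Z_m|\le64J\sqrt\tau\,(1+H).$$
Summing over $j$ gives a total gap of at most $\theta(1+H)$. $\square$

We next put the pieces in order. A *task* is a triple $(E,a,b)$, where $E$ is compact, $w(E)<\infty$, and $a,b\in E$. Its *cost* is
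$$\Phi(E,a,b)=2w(E)-d(a,b).$$
By (A.1), $\Phi(E,a,b)\ge w(E)\ge d(a,b)$.

**Lemma A.5.** *Given a task $(E,a,b)$, $R>\operatorname{diam}E$, $\eta$, and $\epsilon$, we can compute tasks $(E_i,a_{i-1},a_i)$ for $1\le i\le n$, with $n\ge2$, $a_0=a$, and $a_n=b$, such that*
$$E\subseteq\bigcup_iE_i\subseteq E^R,\qquad\operatorname{diam}E_i<\eta,\qquad\sum_i\Phi(E_i,a_{i-1},a_i)\le(1+\epsilon)\Phi(E,a,b)+\epsilon .$$

*Proof.* Let $\theta=\min(\epsilon,1)/10$ and $\delta=\theta\min(\eta,1)/64$. Apply Lemma A.4, and add $\{a\}$ and $\{b\}$ as two further pieces. Let $N$ be the number of pieces, and let $\sigma=\min(\delta,\theta/N)$.

The union of the pieces is connected. So a search finds a tree $T$ on their indices with $d(P_i,P_j)<\sigma$ for every edge $ij$. For a subtree $Y$, let $P(Y)$ be the union of its pieces. By Lemma 2.1(1), every family of disjoint subtrees satisfies
$$\sum_Yw(P(Y))\le W,\qquad\text{where }W=(1+\theta)w(E)+2\theta.\tag{A.5}$$

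**Step 1: Marking vertices.** Root $T$ and process it from the leaves upward. At vertex $i$, let $Y_i$ consist of $i$ and the sets $Y_j$ of its unmarked children $j$. Either confirm that $\operatorname{diam}P(Y_i)>\eta/8$ and mark $i$, or confirm that $\operatorname{diam}P(Y_i)<\eta/4$ and leave $i$ unmarked. The subtrees $Y_i$ of marked vertices are disjoint. By (A.1) and (A.5), at most $8W/\eta$ vertices are marked.

Next mark the vertices for $\{a\}$ and $\{b\}$. Finally, take the smallest subtree containing all marked vertices, and mark its vertices of degree at least 3. This at most doubles the count. The set $S$ of marked vertices therefore satisfies
$$|S|\le16W/\eta+4 .$$

Every component $Y$ of $T-S$ has $\operatorname{diam}P(Y)<\eta/4$. It has one or two marked neighbors, because with three it would contain one of the branch vertices just marked.

**Step 2: Forming clusters.** For each $s\in S$, choose $x_s\in P_s$. Let $F_s$ be the union of $P_s$ and the sets $P(Y)$ for all components $Y$ whose only marked neighbor is $s$.

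Join $s,s'\in S$ by an edge if they are adjacent in $T$, or if they are the two marked neighbors of a component $Y$. This defines a tree $T^*$ on $S$. Put $F_{ss'}=\{x_s,x_{s'}\}$ in the first case, and $F_{ss'}=\{x_s,x_{s'}\}\cup P(Y)$ in the second. In the first case $d(x_s,x_{s'})<3\delta$. In the second, both points are within $2\delta$ of $P(Y)$.

The sets $F_s$ and $F_{ss'}$ have the same union as the pieces, and each has diameter at most $\eta/2+4\delta<\eta$. By (A.5) and Lemma 2.1(1), the sum $W^*$ of their $w$-values satisfies
$$W^*\le W+4\delta|S|\le(1+\theta)W+\theta\le(1+3\theta)w(E)+5\theta .$$

**Step 3: Walking the tree.** Walk in $T^*$ from the vertex for $\{a\}$ to the vertex for $\{b\}$. Cross each edge of the path between them once, and every other edge once in each direction. List tasks as follows.

- On the first visit to $s$, list $(F_s,x_s,x_s)$.
- On the first crossing of an edge, from $s$ to $s'$, list $(F_{ss'},x_s,x_{s'})$.
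- On the return crossing, list $(\{x_s,x_{s'}\},x_{s'},x_s)$, which costs $d(x_s,x_{s'})$.

An edge crossed twice costs $2w(F_{ss'})$ in all. An edge crossed once costs $2w(F_{ss'})-d(x_s,x_{s'})$, and these distances add up to at least $d(a,b)$. So the total cost is at most
$$2W^*-d(a,b)\le\Phi(E,a,b)+6\theta w(E)+10\theta\le(1+\epsilon)\Phi(E,a,b)+\epsilon.\quad\square$$

### A.3 The Proof

*Proof of Theorem 4.1.* Compute a rational $R>\operatorname{diam}E$ and positive rationals $\epsilon_k$ with $\prod_k(1+\epsilon_k)\le1+\epsilon$.

At stage $k$ we have a list of $n_k$ tasks, each ending where the next begins. Their sets cover $E$ and have diameter less than $R2^{-k}$. The tasks are assigned, in order, to the intervals of a rational division of $[0,1]$. Stage 0 has the single task $(E,a,b)$.

To reach stage $k+1$, apply Lemma A.5 to each task, with parameters $R2^{-k}$, $R2^{-k-1}$, and $\epsilon_k/n_k$. Divide the task's interval equally among the new tasks. If $\Phi_k$ is the total cost at stage $k$, then $1+\Phi_{k+1}\le(1+\epsilon_k)(1+\Phi_k)$. Hence
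$$\Phi_k\le(1+\epsilon)\Phi_0+\epsilon\qquad\text{for all }k .$$

Define $f$ at the endpoints of each interval to be the endpoints of its task. This is consistent from stage to stage. It defines $f$ on a dense set, because the intervals of stage $k$ have length at most $2^{-k}$.

All descendants of a stage-$k$ task lie within $R2^{-k}+R2^{-k-1}+\dots=2R2^{-k}$ of its set. So on the task's interval, $f$ stays within $3R2^{-k}$ of the task's initial point. By completeness, $f$ extends to a curve from $a$ to $b$, and this estimate gives a name of the curve.

Each point of $E$ is within $R2^{-k}$ of the range of $f$ for every $k$. So $f$ is a tour of $E$. The polygon inscribed in $f$ at stage $k$ has length at most $\Phi_k$, because each task costs at least the distance between its endpoints. The mesh tends to 0, so these polygon lengths tend to $\operatorname{length}(f)$. Therefore $\operatorname{length}(f)\le(1+\epsilon)\Phi_0+\epsilon$. $\square$

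### A.4 The Lower Bound

The idea is to wait until the algorithm is committed to crossing a strand an odd number of times, and then to reveal that the strand is double.

*Proof of Theorem 1.5, part 2.* An algorithm with Euclidean ratio $\alpha$ has ratio $\sqrt2\,\alpha$ for the norm $|x|+|y|$. So it suffices to treat the latter norm. The length of a curve is then the sum of the variations of its two coordinates. We use Banach's indicatrix theorem: the variation of a continuous real function is the integral, over all values, of the number of times the value is taken.

Suppose that an algorithm achieves $\alpha L(E)+C$ with $1\le\alpha<2$. We construct positive rationals $h_i$ and right-continuous rational step functions $\sigma_i$ on $[0,1)$, with $\sigma_0=0$ and $\sigma_i-\sigma_{i-1}\in\{0,h_i\}$. Let $E_0=[0,1]\times\{0\}$. Let $E_i$ be the union of $E_{i-1}$ and the closure of the graph of $\sigma_{i-1}+h_i$. Then $E_i$ contains the graph of $\sigma_i$. Let $f_i$ be the output of the algorithm on a name of $E_i$ that we choose.

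Any finite part of our name of $E_{i-1}$ extends to a name of $E_i$ if $h_i$ is small enough. So we can make $f_i$ as uniformly close to $f_{i-1}$ as we wish. Consequently, at the end of stage $i$ we may confine all later curves to any neighborhood of $f_i$. We may also impose any positive bound on $\sum_{k>i}h_k$.

For an open set $B\subseteq\mathbb R^2$, let $v(f,B)$ be the variation of the second coordinate of $f$ on $f^{-1}(B)$. This is lower semicontinuous in $f$.

**Stage $i\ge1$.** Let $J$ range over the $b_i$ maximal open intervals on which $\sigma_{i-1}$ is constant. Choose $h_i$ small enough for the earlier requirements, and so that $7b_ih_i\le2^{-i}$. Put
$$B_i(u)=\bigcup_J\{(x,y)\mid x\in J,\ u<y-\sigma_{i-1}(x)<h_i\},\qquad v_i=v(f_i,B_i(0)).$$
By the indicatrix theorem, there is $u_i\in(0,h_i)$ such that $f_i$ meets the graph of $s_i=\sigma_{i-1}+u_i$ over the intervals $J$ at only $n_i$ times, where $n_ih_i\le v_i$.

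From the intervals $J$, remove the first coordinates of these meeting points and of the two endpoints of $f_i$. In each remaining open interval choose a closed subinterval $I$, so that the total length of these subintervals exceeds $1-2^{-i}$.

Let $\nu_i(f,x)$ be the number of times at which $f$ lies on $\{x\}\times(-\infty,s_i(x))$. We claim that each $I=[x_0,x_1]$ has a parity such that, for every rectifiable $f$ near $f_i$, the number $\nu_i(f,x)$ has that parity for almost all $x\in I$.

To see this, map $(x,y)$ to $(x-x_0)/(x_1-x_0)\in\mathbb R/\mathbb Z$ if $x\in I$ and $y<s_i(x)$, and to 0 otherwise. This map is continuous off the graph of $s_i$ over $I$, which is a closed segment that $f_i$ avoids. Composing it with any $f$ near $f_i$ gives a loop whose degree does not depend on $f$. For rectifiable $f$, almost every $x\in I$ is taken finitely often by the first coordinate of $f$, and never at a local extremum. For these $x$, the number $\nu_i(f,x)$ has the parity of the degree. This proves the claim.

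Put $\sigma_i=\sigma_{i-1}$ on the odd intervals $I$, and $\sigma_i=\sigma_{i-1}+h_i$ on the even ones. Extend $\sigma_i$ with at most $n_i+2$ jumps in all inside the intervals $J$, placed at rational points. Choose $u_i'\in(0,u_i)$ with $v(f_i,B_i(u_i'))>v_i-2^{-i}$. Require that all later curves $f_k$ keep this inequality and these parities, and that $\sum_{k>i}h_k<u_i'$. This ends the stage.

**The length of $f_k$.** For $j>i$ we have
$$\sigma_i\le\sigma_{j-1}<s_j<\sigma_{j-1}+h_j<\sigma_i+u_i'.\tag{A.6}$$
Hence the sets $B_i(u_i')$ are pairwise disjoint. So the vertical variation of $f_k$ is at least $\sum_{i\le k}v_i-1$.

Fix $x$ outside the exceptional null sets. Let $g(x)$ be the number of stages $i\le k$ at which $x$ lies in one of the intervals $I$, and write $\nu_i=\nu_i(f_k,x)$ for these stages. Each $\nu_i$ is positive, since $f_k$ visits $(x,\sigma_{i-1}(x))$. Consider two such stages $i<j$, and use (A.6) at $x$.

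- If $\nu_i$ is even, then $s_i<\sigma_{j-1}<s_j$. A point of $E_k$ lies between the two heights, so $\nu_i<\nu_j$.
- If $\nu_i$ is odd, then $s_j<\sigma_{j-1}+h_j<s_i$. For the same reason, $\nu_j<\nu_i$.

So the numbers $\nu_i$ are distinct, and every even one is smaller than every odd one. It follows that $f_k$ visits the vertical line at $x$ at least $2g(x)-1$ times. Since $\int_0^1g\ge k-1$, the horizontal variation of $f_k$ is at least $2k-3$. Altogether,
$$\operatorname{length}(f_k)\ge2k-4+\sum_{i\le k}v_i.\tag{A.7}$$

**The shortest tours.** Write $L_k=L(E_k)$, so that $L_0=1$ and $L_1\le3$. A tour of $E_{i-1}$ becomes a tour of $E_{i+1}$ if we insert one loop for each interval $J$ of stage $i$. The loop starts at the left end of the graph of $\sigma_{i-1}$ over $J$. It goes out along $\sigma_{i-1}+h_i$ and returns along $\sigma_i+h_{i+1}$. Its vertical moves cost at most $5h_i$ at the ends, plus $h_i$ for each jump of $\sigma_i$ in $J$. Hence
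$$L_{i+1}\le L_{i-1}+2+(n_i+2)h_i+5b_ih_i\le L_{i-1}+2+v_i+2^{-i}.$$
Summing over $1\le i\le k$ and using (A.7), we obtain
$$2L_k\le L_k+L_{k+1}\le2k+5+\sum_{i\le k}v_i\le\operatorname{length}(f_k)+9\le\alpha L_k+C+9 .$$
Since $\alpha<2$, the numbers $L_k$ are bounded. Then the lengths of the curves $f_k$ are bounded too, which contradicts (A.7). $\square$
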